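\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\mathrm{supp}}

\begin{document}

\title{\bf A short proof of the L\'evy-Khintchine type representation of Dirichlet generators and semi-Dirichlet forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $U\subset\R^n$ be open and let $m$ be a Radon measure of full support on $U$. Sun and Zhang obtained L\'evy-Khintchine type representations of
\begin{enumerate}
\item[(i)] Dirichlet generators $A$ on $L^2(U;m)$ with $C_0^\infty(U)\subset D(A)\cap D(\hat A)$;
\item[(ii)] semi-Dirichlet forms $\E$ on $L^2(U;m)$ with $C_0^\infty(U)\subset D(\E)$, under a continuity assumption.
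\end{enumerate}
We give one short proof of both results, which also constructs the jumping and killing measures. It applies the vague convergence of the second moments of the resolvent kernels to a single Taylor remainder. No energy measures or transformation rules are needed, and the continuity assumption in (ii) turns out to be unnecessary.

\vskip 0.4cm
\noindent {\it Keywords:} L\'evy-Khintchine type representation; Dirichlet generator; Semi-Dirichlet form; Beurling-Deny formula; Vague convergence
\end{abstract}

\section{Introduction and main results}

The L\'evy-Khintchine formula writes the generator of a L\'evy process on $\R^n$ as the sum of a diffusion term, a drift term and a compensated jump term:
\[
Au(y)=\frac12\sum_{i,j=1}^nQ_{ij}\partial_i\partial_ju(y)+b\cdot\nabla u(y)
+\int_{\R^n}\big(u(y+z)-u(y)-z\cdot\nabla u(y)I_{\{|z|\le1\}}\big)\nu(dz).
\]
Courr\`ege \cite{Cou} found the same structure, with variable coefficients and a killing term, in operators that obey the positive maximum principle. Sun and Zhang \cite{SZ} carried it over to sub-Markovian semigroups on $L^2$-spaces, where $Au$ is defined only almost everywhere and the coefficients become measures. The purpose of this paper is to give a short proof of their representation.

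Fix an open set $U\subset\R^n$ and a positive Radon measure $m$ on $U$ with $\supp[m]=U$. We write $(\cdot,\cdot)$ for the inner product of $L^2(U;m)$ and $d$ for the diagonal of $U\times U$. The subscript in $C_0$ and $C_0^\infty$ indicates compact support. A signed Radon measure is a difference of two positive ones, evaluated on relatively compact sets. We consider two cases, using the terminology of \cite{MR}.

\medskip
\noindent{\it Case 1.} $(A,D(A))$ generates a strongly continuous contraction semigroup on $L^2(U;m)$ and is a Dirichlet operator, that is, $(Au,(u-1)\vee0)\le0$ for $u\in D(A)$. Moreover $C_0^\infty(U)\subset D(A)\cap D(\hat A)$, where the co-generator $\hat A$ is the adjoint of $A$. We put $\E(u,v):=(-Au,v)$. No sector condition is imposed.

\medskip
\noindent{\it Case 2.} $(\E,D(\E))$ is a semi-Dirichlet form on $L^2(U;m)$ and $C_0^\infty(U)\subset D(\E)$.

\medskip
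The jumping measure $J$ and the killing measure $K$ are defined by the following known statement (see \cite{HMS06} and \cite[Lemma 1.1]{SZ}). We will prove it together with the theorems.

\begin{lem}\label{JK}
In either case there is exactly one pair of positive Radon measures, $J$ on $U\times U\setminus d$ and $K$ on $U$, for which
\begin{equation}\label{defJK}
\E(u,v)=\int_{U\times U\setminus d}2(u(y)-u(x))v(y)\,J(dxdy)+\int_Uuv\,dK
\end{equation}
whenever $u,v\in C_0^\infty(U)$ and $u$ is constant near $\supp[v]$.
\end{lem}

For $\delta>0$, let $U^\delta:=\{x\in U:{\rm dist}(x,\partial U)>\delta\}$, and let $I_\delta$ be the indicator function of $\{(x,y):|x-y|\le\delta\}$. The first theorem is \cite[Theorem 1.2]{SZ}.

\begin{thm}\label{gen}
Consider Case 1, and let $\delta>0$ with $U^\delta\ne\emptyset$. There are signed Radon measures $\nu_{ij}$ on $U$ and $\nu_i^\delta$ on $U^\delta$, $1\le i,j\le n$, such that for all $u,v\in C_0^\infty(U^\delta)$,
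\begin{equation}\label{rep}
\begin{split}
\E(u,v)={}&\frac12\sum_{i,j=1}^n\int_U\partial_iu\,\partial_jv\,d\nu_{ij}
+\sum_{i=1}^n\int_{U^\delta}v\,\partial_iu\,d\nu_i^\delta\\
&+\int_{U\times U\setminus d}(y-x)\cdot\big(v(y)\nabla u(y)-v(x)\nabla u(x)\big)I_\delta(x,y)\,J(dxdy)\\
&+\int_{U\times U\setminus d}2\big(u(y)-u(x)-(y-x)\cdot\nabla u(y)I_\delta(x,y)\big)v(y)\,J(dxdy)\\
&+\int_Uuv\,dK.
\end{split}
\end{equation}
All the integrals converge absolutely. The $\nu_{ij}$ do not depend on $\delta$, and the matrix $(\nu_{ij}(C))$ is symmetric and nonnegative-definite for each compact $C\subset U$.
\end{thm}

\begin{thm}\label{form}
In Case 2 the same conclusion holds, with $\int_{U^\delta}v\,\partial_iu\,d\nu_i^\delta$ replaced by $\langle\Psi_i^\delta,v\,\partial_iu\rangle$ for some generalized functions $\Psi_1^\delta,\dots,\Psi_n^\delta$ on $U^\delta$.
\end{thm}

Theorem \ref{form} is \cite[Theorem 1.4]{SZ} without the hypothesis, made there as Assumption 1.3, that $\E$ is separately continuous on test functions. Both theorems are proved in Section 2. Afterwards we show that $\Psi_i^\delta$ always has order at most one (Corollary \ref{order}). This was obtained in \cite[Corollary 2.9]{SZ} for forms that are locally dominated by Dirichlet forms.

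Let us compare the argument with earlier ones. For symmetric forms, (\ref{rep}) reduces to the Beurling-Deny formula; see Allain \cite{Al}, Andersson \cite{An} and \cite[Theorem 3.2.3]{FOT}. The proof in \cite{FOT} splits off a strongly local part and identifies it through LeJan's transformation rule for energy measures \cite{LJ}. Hu, Ma and Sun extended the splitting to semi-Dirichlet forms \cite{HMS06} and the transformation rule to non-symmetric Dirichlet forms \cite{HMS10}. Sun and Zhang follow the same route. Starting from Lemma \ref{JK}, they define local parts of $\E$ and of its dual by triple limits, and build from them an energy measure and a co-symmetric functional. They prove a product rule for each, extend these to chain rules by polynomial approximation, and apply the chain rules to the coordinate functions.

We do not construct a local part. Instead we multiply the resolvent kernels by $(y_i-x_i)(y_j-x_j)$, after which they converge on all of $U\times U$. The limit gives $J$ off the diagonal and $\nu_{ij}$ on it. The representation then comes from the pointwise expansion
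\[
2(u(y)-u(x))v(y)=h\cdot\big(v\nabla u(x)+v\nabla u(y)\big)+(h\cdot\nabla u(y))(h\cdot\nabla v(y))+O(|h|^3),
\]
where $h=y-x$. The first term on the right yields the drift and the second yields the diffusion term.

Several ingredients are borrowed. Weighting by second moments is the device behind Feller's canonical measures for infinitely divisible laws \cite[Chapter XVII]{Fe}. The resolvent kernels, and their use to obtain $J$ and $K$, come from \cite[\S\S1.4, 3.2]{FOT} and \cite{HMS06}. An expression like the right-hand side of (\ref{L}) below appears at the end of the computation in \cite[\S2.3]{SZ}; here it serves to define the drift. The transformation rule on general state spaces in \cite[\S3]{SZ} is a separate result, which we neither use nor discuss.

\section{L\'evy-Khintchine type representation through second moments of the resolvent}

We treat the two cases together. Let $(G_\beta)_{\beta>0}$ be the resolvent of $A$ or of $\E$. Two standard properties will be used. First, $0\le\beta G_\beta f\le1$ whenever $f\in L^2(U;m)$ and $0\le f\le1$ \cite[Proposition I.4.3 and Theorem I.4.4]{MR}. Second,
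\begin{equation}\label{approx}
\E(u,v)=\lim_{\beta\to\infty}\beta(u-\beta G_\beta u,v),\qquad u,v\in C_0^\infty(U).
\end{equation}
In Case 1 this holds because $\beta(u-\beta G_\beta u)=-\beta G_\beta Au\to-Au$. In Case 2 it is \cite[Theorem I.2.13(iii)]{MR}.

Throughout, $h:=y-x$ and $(u\otimes v)(x,y):=u(x)v(y)$. Let $\T$ be the linear span of the functions $u\otimes v$ with $u,v\in C_0^\infty(U)$. It is stable under multiplication by polynomials in $(x,y)$. A {\it cut-off} for a compact set $C\subset U$ is a function $\chi\in C_0^\infty(U)$ with $0\le\chi\le1$ and $\chi=1$ near $C$. Once $\chi$ is chosen, we write $\theta:=\chi\otimes\chi$. Integrals against $J$ are taken over $U\times U\setminus d$.

\subsection{Jumping, diffusion and killing measures}

Given $F\in C_0(U\times U)$, choose $\chi$ with $\theta=1$ on $\supp[F]$. By the Weierstrass theorem, for each $\varepsilon>0$ there is a polynomial $P$ with $(P-\varepsilon)\theta\le F\le(P+\varepsilon)\theta$. Both bounds lie in $\T$. Hence, by the Riesz theorem, every positive linear functional on $\T$ is given by a unique positive Radon measure on $U\times U$. For the same reason, positive Radon measures converge vaguely as soon as their integrals converge on $\T$.

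Let $F=\sum_ku_k\otimes v_k\in\T$. Partition the union of the supports of the $u_k$ and $v_k$ into finitely many Borel sets $B_p$, and pick $z_p\in B_p$. As the mesh tends to zero, uniform continuity gives
\[
\sum_k(G_\beta u_k,v_k)=\lim\sum_{p,q}F(z_p,z_q)\,(G_\beta I_{B_p},I_{B_q}).
\]
So the left-hand side depends only on $F$, and is nonnegative if $F\ge0$. Thus there is a positive Radon measure $J_\beta$ on $U\times U$ with $2\int u\otimes v\,dJ_\beta=\beta^2(G_\beta u,v)$. If $F$ vanishes on $d$, then $\sum_k(u_k,v_k)=0$, and (\ref{approx}) becomes
\begin{equation}\label{basic}
\lim_{\beta\to\infty}2\int F\,dJ_\beta=-\sum_k\E(u_k,v_k)
\qquad\Big(F=\sum_ku_k\otimes v_k\in\T,\ \ F|_d=0\Big).
\end{equation}

\begin{lem}\label{mom}
The measures $J_\beta$ converge vaguely on $U\times U\setminus d$ to a positive Radon measure $J$, and $\int_{C\times C\setminus d}|h|^2dJ<\infty$ for compact $C\subset U$. There are signed Radon measures $\nu_{ij}$ on $U$, with $(\nu_{ij}(C))$ symmetric and nonnegative-definite for all such $C$, such that
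\begin{equation}\label{lim}
\lim_{\beta\to\infty}\int F\,dJ_\beta=\int F\,dJ+\frac12\sum_{i,j}\int_Ua_{ij}(x,x)\,\nu_{ij}(dx)
\end{equation}
whenever $F=\sum_{i,j}a_{ij}h_ih_j$ with $a_{ij}\in C_0(U\times U)$.
\end{lem}

\begin{proof}
Let $\xi\in\R^n$. Since (\ref{basic}) applies to every function in $(\xi\cdot h)^2\T$, the positive measures $(\xi\cdot h)^2J_\beta$ converge vaguely on $U\times U$. By polarization, $h_ih_jJ_\beta$ converges vaguely to a signed Radon measure $M_{ij}=M_{ji}$, and $\sum_{i,j}\xi_i\xi_jM_{ij}\ge0$. Define
\[
J:=|h|^{-2}\sum_iM_{ii}\ \ \text{on }U\times U\setminus d,\qquad
\nu_{ij}(B):=2M_{ij}(\{(x,x):x\in B\}).
\]
As $|h|^{-2}$ is continuous off $d$, we have $J_\beta\to J$ vaguely there. Hence $M_{ij}=h_ih_jJ$ off $d$. The limit in (\ref{lim}) is $\sum_{i,j}\int a_{ij}\,dM_{ij}$, and splitting each integral into its parts off and on $d$ gives the right-hand side.
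\end{proof}

\begin{lem}\label{kill}
There is a positive Radon measure $K$ on $U$ such that, for $g\in C_0^\infty(U)$ and any cut-off $\chi$ for $\supp[g]$,
\begin{equation}\label{K}
\E(\chi,g)=\int2(1-\chi(x))g(y)\,dJ+\int_Ug\,dK,
\end{equation}
with absolutely convergent integrals.
\end{lem}

\begin{proof}
Fix cut-offs $\chi_l\uparrow1$ for a sequence of compact sets whose interiors increase to $U$. For large $l$, the function $(\chi_l-\chi)\otimes g$ has compact support off $d$. So (\ref{basic}) and Lemma \ref{mom} give
\[
\E(\chi,g)=\int2(\chi_l(x)-\chi(x))g(y)\,dJ+\E(\chi_l,g).
\]
If $g\ge0$, then $\E(\chi_l,g)\ge0$ by (\ref{approx}), because $\beta G_\beta\chi_l\le1=\chi_l$ on $\supp[g]$. By monotone convergence, $(1-\chi(x))g(y)$ is then $J$-integrable. This remains true for arbitrary $g$, since $|g|$ is dominated by a test function supported in the interior of $\{\chi=1\}$. Therefore $\lim_l\E(\chi_l,g)$ exists. It is a positive linear functional of $g$, hence a positive Radon measure $K$, and (\ref{K}) follows.
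\end{proof}

From now on $J$ and $K$ denote the measures just constructed. We check in \S\ref{proofs} that they satisfy (\ref{defJK}).

\subsection{The drift}

For $g\in C_0^\infty(U)$, put $S_ig(x,y):=h_i\,(g(x)+g(y))$. Let $\chi$ be a cut-off for $\supp[g]$, and let $x_i$ also denote the $i$th coordinate function. Then
\[
\theta S_ig=g\otimes(x_i\chi)-(x_i\chi)\otimes g+\chi\otimes(x_ig)-(x_ig)\otimes\chi,
\]
so that by (\ref{basic}),
\begin{equation}\label{L}
L_i^\chi(g):=\lim_{\beta\to\infty}\int\theta S_ig\,dJ_\beta
=\frac12\big\{\E(x_i\chi,g)-\E(g,x_i\chi)+\E(x_ig,\chi)-\E(\chi,x_ig)\big\}.
\end{equation}
For $g\in C_0^\infty(U^\delta)$ we define
\begin{equation}\label{Psi}
\langle\Psi_i^\delta,g\rangle:=L_i^\chi(g)+\int(I_\delta-\theta)S_ig\,dJ.
\end{equation}
Note that if $C\subset U^\delta$ is compact, then its closed $\delta$-neighbourhood $C_\delta$ is a compact subset of $U$.

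\begin{lem}\label{drift}
Formula (\ref{Psi}) does not depend on $\chi$ and defines a generalized function on $U^\delta$. In Case 1, $\Psi_i^\delta$ is a signed Radon measure $\nu_i^\delta$.
\end{lem}

\begin{proof}
Fix a compact $C\subset U^\delta$ and a cut-off $\chi$ for $C$, and let $\supp[g]\subset C$. Then $S_ig(x,y)=0$ unless $x\in C$ or $y\in C$. For such pairs, $I_\delta-\theta$ vanishes when $|h|$ is small, and also when $(x,y)\notin(C_\delta\cup\supp[\chi])^2$. The integrand in (\ref{Psi}) is thus supported in a fixed compact subset of $U\times U\setminus d$. So the integral exists and is bounded by $c\|g\|_\infty$, with $c$ independent of $g$.

If $\chi'$ is another cut-off for $\supp[g]$ and $\theta'=\chi'\otimes\chi'$, then $(\theta-\theta')S_ig\in C_0(U\times U\setminus d)$. Hence $L_i^\chi(g)-L_i^{\chi'}(g)=\int(\theta-\theta')S_ig\,dJ$, and (\ref{Psi}) is unchanged.

On the Fr\'echet space of test functions supported in $C$, the functional $L_i^\chi$ is the pointwise limit of the continuous linear functionals $g\mapsto\int\theta S_ig\,dJ_\beta$, $\beta\in\mathbb N$. It is continuous by the Banach-Steinhaus theorem, so $\Psi_i^\delta$ is a generalized function. In Case 1, (\ref{L}) reads
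\[
L_i^\chi(g)=\frac12\int_Ug\,\big\{(\hat A-A)(x_i\chi)-x_i(\hat A-A)\chi\big\}\,dm.
\]
The function in braces is locally $m$-integrable. Hence $|\langle\Psi_i^\delta,g\rangle|\le c'\|g\|_\infty$ for $\supp[g]\subset C$, and the Riesz theorem gives $\nu_i^\delta$.
\end{proof}

\subsection{Proofs of Lemma \ref{JK} and Theorems \ref{gen} and \ref{form}}\label{proofs}

\begin{proof}[\bf Proofs]
Let $u,v\in C_0^\infty(U)$, extended by zero to $\R^n$. Put $w:=v\nabla u$ and
\begin{align*}
R(x,y)&:=2(u(y)-u(x))v(y)-\sum_iS_iw_i(x,y)\\
&\phantom{:}=h\cdot(w(y)-w(x))+2\big(u(y)-u(x)-h\cdot\nabla u(y)\big)v(y).
\end{align*}
By Taylor's formula, $R=\sum_{i,j}a_{ij}h_ih_j$ with the continuous coefficients
\[
a_{ij}(x,y)=\int_0^1\big\{\partial_jw_i(y-th)-2(1-t)v(y)\,\partial_i\partial_ju(y-th)\big\}\,dt.
\]
On the diagonal, $a_{ij}=\partial_j(v\,\partial_iu)-v\,\partial_i\partial_ju=\partial_iu\,\partial_jv$.

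Let $\chi$ be a cut-off for $\supp[u]\cup\supp[v]$. Then
\[
2(\chi\otimes(uv)-u\otimes v)-\sum_i\theta S_iw_i=\theta R=\sum_{i,j}(\theta a_{ij})h_ih_j.
\]
Integrate against $J_\beta$ and let $\beta\to\infty$. Using (\ref{basic}) and (\ref{L}) on the left and (\ref{lim}) on the right, we get
\[
\E(u,v)-\E(\chi,uv)-\sum_iL_i^\chi(w_i)=\int\theta R\,dJ+\frac12\sum_{i,j}\int_U\partial_iu\,\partial_jv\,d\nu_{ij}.
\]
Now insert (\ref{K}) with $g=uv$. Since $(1-\chi(x))u(y)v(y)=(1-\theta)(u(y)-u(x))v(y)$, the result is
\begin{equation}\label{master}
\begin{split}
\E(u,v)={}&\frac12\sum_{i,j}\int_U\partial_iu\,\partial_jv\,d\nu_{ij}+\sum_iL_i^\chi(w_i)\\
&+\int\Big\{2(u(y)-u(x))v(y)-\theta\sum_iS_iw_i\Big\}\,dJ+\int_Uuv\,dK,
\end{split}
\end{equation}
where all the integrals converge absolutely.

If $u$ is constant near $\supp[v]$, then $w=0$ and $\partial_iu\,\partial_jv=0$, so (\ref{master}) is (\ref{defJK}). Conversely, (\ref{defJK}) for $u,v$ with disjoint supports determines $J$ on every product of two disjoint open subsets of $U$, and these products cover $U\times U\setminus d$. Taking for $u$ a cut-off for $\supp[v]$ then determines $K$. This proves Lemma \ref{JK}.

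Finally, let $u,v\in C_0^\infty(U^\delta)$. By (\ref{Psi}), we may replace $L_i^\chi(w_i)$ by $\langle\Psi_i^\delta,w_i\rangle$ in (\ref{master}) if we also replace $\theta$ by $I_\delta$. The expression in braces stays $J$-integrable and becomes
\[
h\cdot(w(y)-w(x))I_\delta+2\big(u(y)-u(x)-h\cdot\nabla u(y)I_\delta\big)v(y).
\]
The first summand is $O(|h|^2)$ and vanishes outside $C_\delta\times C_\delta$, where $C=\supp[v]$. It is $J$-integrable by Lemma \ref{mom}, and hence so is the second. These are the two jump integrands of (\ref{rep}). In view of Lemma \ref{drift}, Theorems \ref{gen} and \ref{form} are proved.
\end{proof}

We end with a supplement to Theorem \ref{form}.

\begin{cor}\label{order}
In Case 2, let $O$ be an open set with compact closure in $U^\delta$. There are finite signed measures $\mu_i$ and $\mu_{ij}$ on $O$ such that
\[
\langle\Psi_i^\delta,g\rangle=\int_Og\,d\mu_i+\sum_{j=1}^n\int_O\partial_jg\,d\mu_{ij},\qquad g\in C_0^\infty(O).
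\]
\end{cor}

\begin{proof}
Let $X$ be the Fr\'echet space of test functions supported in $\overline O$, and let $\chi$ be a cut-off for $\overline O$. Put $p(g):=\|g\|_\infty+\|\nabla g\|_\infty$ and $N(g):=(\E(g,g)+(g,g))^{1/2}$. Both $X$ and the Hilbert space $(D(\E),N)$ embed continuously in $L^2(U;m)$, so $N$ is continuous on $X$ by the closed graph theorem. Apply (\ref{basic}) to
\[
\chi\otimes g^2+g^2\otimes\chi-2g\otimes g=(g(y)-g(x))^2\theta\le p(g)^2|h|^2\theta.
\]
This bounds $2\E(g,g)-\E(\chi,g^2)-\E(g^2,\chi)$ above by a constant times $p(g)^2$. The sector condition $|\E(f,g)|\le\kappa N(f)N(g)$ then yields a constant $c$ with
\[
N(g)^2\le c\,\big(p(g)^2+N(g^2)\big),\qquad g\in X.
\]
If $p(g)\le1/2$, then $p(g^k)\le1$ for $k\ge1$ and $g^k\to0$ in $X$. So $s:=\sup_{k\ge1}N(g^k)$ is finite and satisfies $s^2\le c(1+s)$, whence $N(g)\le s\le c+1$. By homogeneity, $N\le2(c+1)p$ on $X$.

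Now (\ref{L}), the sector condition and the bound on the integral in (\ref{Psi}) show that $|\langle\Psi_i^\delta,g\rangle|\le c'p(g)$ on $X$. Regard $\Psi_i^\delta$ as a functional of $(g,\partial_1g,\dots,\partial_ng)\in C_0(O)^{n+1}$. It is bounded in the uniform norm, and the Hahn-Banach and Riesz theorems give the measures.
\end{proof}

\end{document}
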